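\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}
\title{Heisenberg relations and the growth of differential posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley and Zanello proved that an $r$-differential poset has at least $\exp((2-o(1))\sqrt{rn})$ elements of rank $n$. We improve the constant $2$ whenever the exceptions to a local inequality between numbers of lower covers are sufficiently rare. If there are no exceptions, the new constant is $\sqrt{8\log 2}=2.354\ldots$. The general case remains open. We also show that the powers of Young's lattice are the only differential posets whose intervals of length two have at most four elements.
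\end{abstract}
\maketitle

\section{Introduction}
Adding and removing a box of a Young diagram defines two operators which satisfy the Heisenberg commutation relation. Stanley \cite{Sta} made this relation the definition of a differential poset; see also the work of Fomin \cite{Fom}. The basic example of an $r$-differential poset is the $r$-th power $Y^r$ of Young's lattice.

A natural question is how small such a poset can be. Stanley suggested in \cite[Problem 6]{Sta} that $Y^r$ minimises the number $p_n$ of elements of rank $n$; see also \cite[Question 17]{SZ}. Dai, Deng, Shi, Wu, and Yang \cite{DDSWY} recently found a counterexample with $r=3$ and $n=4$. This leaves open the asymptotic form of the question. For $Y^r$, the quotient $\log p_n/\sqrt{rn}$ tends to $\pi\sqrt{2/3}=2.565\ldots$. For arbitrary $r$-differential posets, Stanley and Zanello \cite{SZ} proved
\begin{align}\label{SZbound}
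\liminf_{n\to\infty}\frac{\log p_n}{\sqrt{rn}}\ge 2\,,
\end{align}
and we do not know of any later improvement of the constant. Further results on rank growth can be found in \cite{Mil}, \cite{GV}, and \cite{RG}. The maximal rank sizes were determined by Byrnes \cite{Byr}.

In this paper, we give an identity for the rank generating function in which every term is non-negative, except for those coming from what we call unbalanced elements. This improves \eqref{SZbound} whenever there are few such elements. Note that we do not settle the asymptotic question, nor do we improve \eqref{SZbound} for all differential posets; see Section \ref{open}.

\subsection{Differential posets and balanced elements}
Let $P=\coprod_{n\ge0}P_n$ be a graded poset with a least element $\hat0$ and finite rank sizes $p_n=|P_n|$. We write $|x|$ for the rank of $x$, and $x\lessdot y$ if $y$ covers $x$. The \textit{degree} $d(x)$ is the number of elements covered by $x$. On the real vector space with orthonormal basis $P$, there are the adjoint operators
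\[
Ux=\sum_{y\gtrdot x}y\quad,\quad Dx=\sum_{w\lessdot x}w\,.
\]
For a positive integer $r$, the poset is \textit{$r$-differential} if
\begin{align}\label{Heis}
DU-UD=r\cdot\mathrm{id}\,.
\end{align}
This means that every $x$ has $d(x)+r$ upper covers, and that two distinct elements have as many common upper covers as common lower covers.

\begin{defin}
Write $t_+=\max\{t,0\}$. For $x\in P$ and an integer $j\ge1$, we set
\[
e_j(x):=\sum_{y\gtrdot x}\bigl(d(y)-d(x)-j\bigr)_+-\sum_{w\lessdot x}\bigl(d(w)-d(x)-j\bigr)_+\,.
\]
We call $x$ \textit{balanced} if $e_j(x)\ge0$ for all $j\ge1$, and $P$ \textit{balanced} if all its elements are.
\end{defin}

In particular, $x$ is balanced unless it covers an element of degree at least $d(x)+2$. The lattices $Y^r$, the Fibonacci lattices, the counterexample mentioned above, and all products of these are balanced; see Section \ref{examples}.

\subsection{Results}
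We set $F(q):=\sum_{n\ge 0}p_nq^n$. For real power series in $q$, we write $A\succeq B$ if all coefficients of $A-B$ are non-negative.

\begin{theorem}\label{thmA}
Every balanced $r$-differential poset satisfies
\begin{align}\label{mainineq}
\frac{F(q)}{1-q}\;\succeq\;\frac{1}{1-q}\,(1+q)^{r\frac{1+q}{1-q}}\,.
\end{align}
In particular, $\liminf_{n\to\infty}\log p_n/\sqrt{rn}\ge\sqrt{8\log2}=2.354\ldots$.
\end{theorem}

For the $3$-differential poset of \cite{DDSWY}, the two sides of \eqref{mainineq} agree up to and including the coefficient of $q^4$.

For an arbitrary $r$-differential poset, let $u_n$ be the number of unbalanced elements of rank $n$ and set
\[
\beta:=\limsup_{n\to\infty}\frac{\log(1+u_n)}{\sqrt{rn}}\,.
\]

\begin{theorem}\label{thmB}
Every $r$-differential poset with $\beta<2$ satisfies
\[
\liminf_{n\to\infty}\frac{\log p_n}{\sqrt{rn}}\;\ge\;\Phi(\beta):=\sqrt{\beta^2+8\log\frac{2}{1+e^{\beta-2}}}\,.
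\]
The function $\Phi$ decreases strictly on $[0,2]$, from $\Phi(0)=2.128\ldots$ to $\Phi(2)=2$.
\end{theorem}

\begin{cor}\label{cor}
For every $0<\eta<1$ there is a $\delta>0$ such that every $r$-differential poset with $u_n\le p_n^{1-\eta}$ for all large $n$ satisfies $\limsup_{n\to\infty}\log p_n/\sqrt{rn}\ge2+\delta$.
\end{cor}
\begin{proof}
Let $\alpha$ be the limit superior, so that $\beta\le(1-\eta)\alpha$. Set $\alpha_0:=2/(1-\eta/2)>2$ and $\beta_0:=(1-\eta)\alpha_0<2$. If $\alpha<\alpha_0$, then $\beta<\beta_0$, and Theorem \ref{thmB} gives $\alpha\ge\Phi(\beta_0)>2$. Thus, we can take $\delta=\min\{\alpha_0,\Phi(\beta_0)\}-2$.
\end{proof}

We call an interval of length two \textit{thick} if it has at least three middle elements. Every unbalanced element is a middle element of a thick interval; see Lemma \ref{thicklem}. The posets without thick intervals can be classified completely. The following extends Stanley's characterisation \cite[Sect.\ 5]{Sta} of $Y^r$ as the only $r$-differential distributive lattice to posets which are not assumed to be lattices.

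\begin{theorem}\label{thmC}
An $r$-differential poset has no thick interval if and only if it is isomorphic to $Y^r$.
\end{theorem}

\subsection{Conclusion}
The proofs of Theorems \ref{thmA} and \ref{thmB} come down to three observations.
\begin{enumerate}
\item Relation \eqref{Heis} evaluates two sums over all cover relations. One involves the increment of the function $z^{d(x)}$, the other a trapezoidal approximation of that increment; see Lemma \ref{edgesums}.
\item Degrees are integers, and the approximation can be normalised to be exact for the steps $0$ and $1$. This gives a linear differential equation in $z$ whose homogeneous part produces the right-hand side of \eqref{mainineq}.
\item Only unbalanced elements can make a negative contribution to the remainder; see Proposition \ref{formula}.
\end{enumerate}

\subsection{Organisation of the paper}
Section \ref{basics} collects some consequences of \eqref{Heis}. We derive the identity for $F$ in Sections \ref{sums} and \ref{identity}. The three theorems are then proved in Sections \ref{proofA}, \ref{proofB}, and \ref{proofC}. Section \ref{examples} contains examples, and Section \ref{open} describes what is left open.

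\smallskip
\textbf{Conventions.} Throughout, $P$ is an $r$-differential poset, $q$ is a formal variable unless a limit is taken, and $z$ is a real number in $[0,1]$. Derivatives and integrals with respect to $z$ are taken coefficient by coefficient.

\section{Proofs}
\subsection{Basic facts}\label{basics}
The facts in the next lemma are standard; compare \cite{Sta} and \cite{SZ}. We include the short proofs.

\begin{lemma}\label{basiclem}
For $n\ge1$, we have $p_{n-1}\le p_n$. Every element of $P_n$ has degree at most $rn$, and the average degree on $P_n$ is at most $\sqrt{rn}$. Furthermore, \eqref{SZbound} holds.
\end{lemma}
\begin{proof}
The operator $DU=UD+r\cdot\mathrm{id}$ is positive definite. Hence, $U$ is injective and $p_{n-1}\le p_n$. The non-zero eigenvalues of $UD$ on $\R P_n$ are the eigenvalues of $DU$ on $\R P_{n-1}$. By induction, they are at most $rn$. Thus, $d(x)=\langle x,UDx\rangle\le rn$. If $\one_{n-1}$ denotes the sum of the elements of $P_{n-1}$, then
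\[
\sum_{x\in P_n}d(x)^2=\|U\one_{n-1}\|^2\le rn\,p_{n-1}\le rn\,p_n\,,
\]
which bounds the average degree.

Set $\Sigma_n:=p_0+\dots+p_n$. Counting cover relations gives
\[
\sum_{x\in P_n}d(x)=\sum_{w\in P_{n-1}}\bigl(d(w)+r\bigr)=r\Sigma_{n-1}
\]
by induction. Therefore $r\Sigma_{n-1}\le p_n\sqrt{rn}$, that is, $\Sigma_n\ge(1+\sqrt{r/n})\Sigma_{n-1}$. It follows that $\log\Sigma_n\ge2\sqrt{rn}-O(\log n)$. Since $p_n\ge\Sigma_n/(n+1)$, we get \eqref{SZbound}.
\end{proof}

\begin{lemma}\label{locallem}
For every $x\in P$, we have
\begin{align}\label{local}
\sum_{y\gtrdot x}\bigl(d(y)-d(x)\bigr)+\sum_{w\lessdot x}\bigl(d(x)-d(w)\bigr)=r\,.
\end{align}
\end{lemma}
\begin{proof}
Adding up the coefficients in $DUx-UDx=rx$ gives
\[
\sum_{y\gtrdot x}d(y)-\sum_{w\lessdot x}\bigl(d(w)+r\bigr)=r\,.
\]
This is \eqref{local}, because the first sum has $d(x)+r$ terms and the second has $d(x)$ terms.
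\end{proof}

For elements of degree one, this is the count behind the infinite chains used by Miller \cite{Mil} to prove strict rank growth.

\subsection{Two sums over cover relations}\label{sums}
We consider the refined generating function
\[
F(q,z):=\sum_{x\in P}q^{|x|}z^{d(x)}\,,
\]so that $F(q,1)=F(q)$ and $F(q,0)=1$.

\begin{lemma}\label{edgesums}
We have
\begin{align}
\sum_{x\lessdot y}q^{|y|}\bigl(z^{d(x)}-z^{d(y)}\bigr)&=rqF(q,z)-(1-q)z\,\partial_zF(q,z)\,,\label{first}\\
\sum_{x\lessdot y}q^{|y|}\bigl(d(y)-d(x)\bigr)\bigl(z^{d(x)}+qz^{d(y)}\bigr)&=rqF(q,z)\,.\label{second}
\end{align}
\end{lemma}
\begin{proof}
The left-hand side of \eqref{first} equals
\[
\sum_x\bigl(d(x)+r\bigr)q^{|x|+1}z^{d(x)}-\sum_yd(y)q^{|y|}z^{d(y)}\,,
\]
which is the right-hand side. For \eqref{second}, multiply \eqref{local} by $q^{|x|+1}z^{d(x)}$ and sum over $x\in P$.
\end{proof}

For integers $a,b\ge0$, we set
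\[
\kappa(a,b):=(1-z)(b-a)(z^a+qz^b)-(1+qz)(z^a-z^b)\,.
\]
Subtracting $(1+qz)$ times \eqref{first} from $(1-z)$ times \eqref{second} gives
\begin{align}\label{ode}
(1-q)(1+qz)z\,\partial_zF(q,z)=rq(1+q)zF(q,z)+\sum_{x\lessdot y}q^{|y|}\kappa\bigl(d(x),d(y)\bigr)\,.
\end{align}
In order to describe the last sum, we define for $j,k\ge1$
\begin{align*}
N_j&:=(1-z)^2z^{j-1}\Bigl(1+j(1-z)\frac q{1-q}\Bigr)\,,\\
M_k&:=(1+q)\bigl(z(1-z^k)-k(1-z)z^k\bigr)+(1-z)(1-z^k)\,.
\end{align*}
For $k\le0$, we set $M_k:=0$.

\begin{lemma}\label{kappalem}
We have $N_j\succeq0$ and $M_k\succeq0$. For $a,k\ge0$, we have
\begin{align}
\kappa(a,a+k)&=(1-q)z^a\sum_{j\ge1}(k-j)_+N_j\,,\label{up}\\
\kappa(a+k,a)&=(1-q)z^a\Bigl(M_k-q\sum_{j\ge1}(k-j)_+N_j\Bigr)\,.\label{down}
\end{align}
\end{lemma}
\begin{proof}
Set
\[
A_k:=k(1-z)-(1-z^k)\quad,\quad B_k:=z(1-z^k)-k(1-z)z^k\quad,\quad \varphi_k:=A_k-qB_k\,.
\]
For $k\ge 1$, we have $B_k=z(1-z)(1+z+\dots+z^{k-1}-kz^{k-1})\ge0$. This shows $M_k\succeq0$, and $N_j\succeq0$ is clear.

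By definition, $\kappa(a,a+k)=z^a\varphi_k$ and $\varphi_0=\varphi_1=0$. For $j\ge1$, the second differences are
\begin{align*}
A_{j+1}-2A_j+A_{j-1}&=(1-z)^2z^{j-1}\,,\\
B_{j+1}-2B_j+B_{j-1}&=(1-z)^2z^{j-1}\bigl(1-j(1-z)\bigr)\,.
\end{align*}
Thus, $\varphi_{j+1}-2\varphi_j+\varphi_{j-1}=(1-q)N_j$. Summing twice gives $\varphi_k=(1-q)\sum_{j\ge1}(k-j)_+N_j$, which is \eqref{up}. Similarly, $\kappa(a+k,a)$ is $z^a$ times
\[
B_k-qA_k+(1-q)(1-z)(1-z^k)=-q\varphi_k+(1-q)M_k\,.
\]
This gives \eqref{down}.
\end{proof}

\subsection{An identity for the rank generating function}\label{identity}
We set
\begin{align}\label{Sdef}
S(q,z):=\sum_{x\in P}q^{|x|}z^{d(x)}\Bigl(\sum_{w\lessdot x}M_{d(w)-d(x)}+q\sum_{j\ge1}e_j(x)N_j\Bigr)\,.
\end{align}
The least element contributes zero, since all its upper covers have degree one. Hence, the coefficients of $S(q,z)/z$ are polynomials in $z$. We also need the series
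\begin{align*}
h(q,z)&:=\frac1{(1-q)(1+qz)}=\sum_{n\ge0}\frac{1-(-z)^{n+1}}{1+z}\,q^n\,,\\
G(q,z)&:=\exp\Bigl(rq(1+q)\int_z^1h(q,t)\,dt\Bigr)=\Bigl(\frac{1+q}{1+qz}\Bigr)^{r\frac{1+q}{1-q}}\,.
\end{align*}
The coefficients of $h$ lie in $[0,1]$. Consequently,
\begin{align}\label{positivity}
0\preceq h(q,z)\preceq\frac1{1-q}\quad,\quad 0\preceq G(q,z)\preceq G(q,z_0)\quad\text{for $0\le z_0\le z\le1$.}
\end{align}

\begin{prop}\label{formula}
For every $r$-differential poset and every $z_0\in[0,1]$, we have
\[
\frac{F(q)}{1-q}=\frac{G(q,z_0)F(q,z_0)}{1-q}+\int_{z_0}^1G(q,z)\,h(q,z)\,S(q,z)\,\frac{dz}z\,.
\]
\end{prop}
\begin{proof}
Cover relations between elements of equal degree contribute zero to the last sum in \eqref{ode}. We assign every other cover relation to its endpoint $x$ of smaller degree. A relation $x\lessdot y$ has weight $q^{|x|+1}$ and is evaluated by \eqref{up}. A relation $w\lessdot x$ has weight $q^{|x|}$ and is evaluated by \eqref{down}. Hence, the sum equals $(1-q)S(q,z)$, and \eqref{ode} becomes
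\[
\partial_zF=rq(1+q)\,h\,F+(1-q)\,h\,\frac Sz\,.
\]
Since $\partial_zG=-rq(1+q)hG$, this says that $\partial_z(GF)=(1-q)GhS/z$. We integrate from $z_0$ to $1$ and use $G(q,1)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{proofA}
Let $P$ be balanced. Then $S(q,z)\succeq0$ by \eqref{Sdef} and Lemma \ref{kappalem}. By \eqref{positivity}, the integral in Proposition \ref{formula} has non-negative coefficients. Taking $z_0=0$ gives \eqref{mainineq}.

For the asymptotic statement, we use the following Tauberian theorem of Hardy and Ramanujan \cite{HR}. Let $\sum a_nq^n$ have non-negative coefficients, converge for $0\le q<1$, and satisfy $\log\sum a_nq^n\sim A/(1-q)$ as $q\to1$, where $A>0$. Then $\log(a_0+\dots+a_n)\sim2\sqrt{An}$.

Fix $z_0\in[0,1)$ and write $G(q,z_0)/(1-q)=\sum g_nq^n$. The theorem applies to $G(q,z_0)$ with $A=2r\log\frac2{1+z_0}$. Thus,
\begin{align}\label{gasym}
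\log g_n\sim\gamma\sqrt{rn}\quad\text{where}\quad\gamma:=\sqrt{8\log\frac2{1+z_0}}\,.
\end{align}
For $z_0=0$, inequality \eqref{mainineq} and Lemma \ref{basiclem} give $(n+1)p_n\ge\Sigma_n\ge g_n$. This finishes the proof.

\subsection{Proof of Theorem \ref{thmB}}\label{proofB}
Fix $s$ with $0<s<2-\beta$ and set $z_0:=e^{-s}$. By Lemma \ref{basiclem}, every $x\in P_n$ satisfies
\[
e_j(x)\ge-\sum_{w\lessdot x}d(w)\ge-(rn)^2\,.
\]
Furthermore, $\sum_{j\ge1}N_j=(1-z)/(1-q)\preceq1/(1-q)$. Since balanced elements contribute non-negatively to \eqref{Sdef}, we get
\[
S(q,z)\succeq-E(q)\quad\text{with}\quad E(q):=\frac q{1-q}\sum_{n\ge0}(rn)^2u_nq^n\,.
\]
By \eqref{positivity}, it follows that $GhS\succeq-G(q,z_0)E(q)/(1-q)$ for $z_0\le z\le1$. As $\int_{z_0}^1dz/z=s$, Proposition \ref{formula} gives
\begin{align}\label{conv}
\frac{F(q)}{1-q}\succeq\frac{G(q,z_0)}{1-q}\bigl(F(q,z_0)-sE(q)\bigr)\,.
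\end{align}

Write $F(q,z_0)-sE(q)=\sum c_nq^n$. The convexity of $t\mapsto e^{-st}$ and the bound on the average degree in Lemma \ref{basiclem} yield
\[
c_n\ge p_ne^{-s\sqrt{rn}}-s\sum_{m<n}(rm)^2u_m\,.
\]
By \eqref{SZbound}, the first term is at least $\exp((2-s-o(1))\sqrt{rn})$. The subtracted term is at most $\exp((\beta+o(1))\sqrt{rn})$. Since $\beta<2-s$, we obtain
\begin{align}\label{cbound}
c_n\ge\exp\bigl((2-s-o(1))\sqrt{rn}\bigr)\quad\text{for large $n$.}
\end{align}
In particular, only finitely many $c_n$ are negative. Let $C$ be the sum of their absolute values. The sequence $g_n$ of \eqref{gasym} is non-negative and non-decreasing. Hence, \eqref{conv} implies
\[
(n+1)p_n\ge\sum_{i=0}^nc_ig_{n-i}\ge c_mg_{n-m}-Cg_n\quad\text{for every $0\le m\le n$.}
\]
We take $m=\lfloor\theta n\rfloor$ with $\theta:=(2-s)^2/((2-s)^2+\gamma^2)$. By \eqref{gasym} and \eqref{cbound},
\[
\liminf_{n\to\infty}\frac{\log(c_mg_{n-m})}{\sqrt{rn}}\ge(2-s)\sqrt\theta+\gamma\sqrt{1-\theta}=\sqrt{(2-s)^2+\gamma^2}=\Phi(2-s)\,.
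\]
This is larger than $\gamma$, so the term $Cg_n$ is negligible. Letting $s$ tend to $2-\beta$ gives the asserted bound.

Finally, we have
\[
\Phi(2-s)^2=4+s^2-8\log\cosh(s/2)\,.
\]
The derivative with respect to $s$ is $2s-4\tanh(s/2)$, which is positive for $s>0$. This proves the statement on $\Phi$.

\subsection{Proof of Theorem \ref{thmC}}\label{proofC}
We regard an element of $Y^r$ as a finite set of boxes in a disjoint union of $r$ quadrants. An interval of length two corresponds to the addition of two boxes. Hence, it has at most two middle elements.

Conversely, let $P$ have no thick interval. Assume that $P$ is identified with $Y^r$ in ranks at most $n$, which is trivial for $n=0$. It is enough to extend the identification to rank $n+1$.

By a \textit{block}, we mean the set of lower covers of an element of $P_{n+1}$; blocks are counted with multiplicity. By \eqref{Heis}, every $\lambda\in P_n$ lies in exactly $d(\lambda)+r$ blocks. Two distinct elements of $P_n$ lie in exactly one common block if they have $n-1$ boxes in common, and in no common block otherwise. For $\nu\in Y^r$ of rank $n+1$, let $K_\nu\subset P_n$ be its set of lower covers.

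We first show that every block with at least two elements is contained in a unique $K_\nu$. Let $y\in P_{n+1}$ cover $\lambda\ne\lambda'$. Set $\mu:=\lambda\cap\lambda'$ and $\nu:=\lambda\cup\lambda'$. A third lower cover $\lambda''$ of $y$ cannot contain $\mu$, since then $[\mu,y]$ would be thick. So $\lambda''$ misses a box $c$ of $\mu$. As it has $n-1$ boxes in common with each of $\lambda$ and $\lambda'$, it equals $\nu\setminus\{c\}$. Thus, the block of $y$ lies in $K_\nu$, and $\nu$ is the union of its members.

Next, we show that every $K_\nu$ with at least two elements is a block. Assume that some $K_\nu$ is not. Every pair of its elements lies in a block, and this block is contained in $K_\nu$. Hence, $|K_\nu|\ge3$, and every $\lambda\in K_\nu$ lies in at least two blocks of size at least two inside $K_\nu$. Every other upper cover $\rho\in Y^r$ of $\lambda$ with $|K_\rho|\ge2$ accounts for at least one further block through $\lambda$. Since the number of blocks through $\lambda$ equals its number of upper covers in $Y^r$, some upper cover $\rho$ has $|K_\rho|=1$. This means that every $\lambda\in K_\nu$ is a rectangle in a single quadrant with its corner box removed.

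Such a diagram has at most two removable boxes. If it has two, they lie in consecutive rows of the same quadrant. Now choose three removable boxes of $\nu$. Any two of them remain removable after deleting the third. So the three boxes lie pairwise in consecutive rows, which is impossible.

In summary, the blocks of size at least two are exactly the $K_\nu$ of size at least two, each occurring once. Counting the blocks through $\lambda$ now shows that $\{\lambda\}$ occurs once for every $\rho$ with $K_\rho=\{\lambda\}$. This extends the identification to rank $n+1$.

\section{Further remarks}
\subsection{Balanced and unbalanced elements}\label{examples}
\begin{lemma}\label{thicklem}
Every unbalanced element is a middle element of a thick interval.
\end{lemma}
\begin{proof}
An unbalanced $x$ covers some $w$ with $d(w)\ge d(x)+2$. Each of the $d(w)+r-1$ other upper covers of $w$ has a common upper cover with $x$. Since $x$ has only $d(x)+r$ upper covers, one of them, say $y$, covers two of these elements. Then $[w,y]$ is thick.
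\end{proof}

In particular, $Y^r$ is balanced. For a product of differential posets, we have $d(x,x')=d(x)+d(x')$ and hence $e_j(x,x')=e_j(x)+e_j(x')$. Thus, products of balanced posets are balanced.

Balanced posets can have many thick intervals. Recall the reflection construction of \cite[Sect.\ 6]{Sta}, which extends a poset given in ranks at most $n$ by one more rank. For every $w\in P_{n-1}$, it adds an element $\bar w$ covering exactly the upper covers of $w$. For every $x\in P_n$, it adds $r$ elements covering only $x$. Since $d(\bar w)=d(w)+r$, the injection $w\mapsto\bar w$ from the lower to the upper covers of $x$ shows that every $x\in P_n$ is balanced.

The Fibonacci lattice $Z(r)$ is obtained by reflecting at every step, so it is balanced. The same holds for every poset which agrees with $Y^r$ up to some rank, is arbitrary in the next rank, and is continued by reflections. The $3$-differential poset of \cite{DDSWY} is of this form. Its first rank sizes are $1,3,9,22,50$, whereas those of $Y^3$ are $1,3,9,22,51$. The equality in \eqref{mainineq} mentioned in the introduction follows from
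\[
(1+q)^{3\frac{1+q}{1-q}}=1+3q+9q^2+22q^3+50q^4+\dots\,.
\]

Unbalanced elements do exist. Take $Z(4)$ in ranks at most $3$, and let $w$ be its element of rank $2$ and degree $4$. Identify the eight upper covers of $w$ with the non-zero points of the affine plane $\mathbb F_3^2$. We construct rank $4$ by reflection, except that $\bar w$ is replaced by twelve elements, one covering the non-zero points of each affine line. Every upper cover of $w$ lies on four lines, so we give it one upper cover of degree one instead of four. This preserves \eqref{Heis}, and we continue by reflections. If $x$ covers only $w$, then all upper covers of $x$ have degree at most $3$. Hence, $e_2(x)=-1$.

\subsection{Open problems}\label{open}
Since $u_n\le p_n$, Theorem \ref{thmB} shows that a differential poset with $\log p_n\sim2\sqrt{rn}$ must have $\beta=2$. We do not know whether such a poset exists. In this case, our bound for the negative terms in \eqref{Sdef} is too weak to give any improvement of \eqref{SZbound}.

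Even for balanced posets, there is a gap between $\sqrt{8\log2}$ and the constant $\pi\sqrt{2/3}$ of Young's lattice. For $Y^r$, all $e_j(x)$ vanish, so Proposition \ref{formula} attributes the whole difference to the cover relations along which the degree drops by one. One way to close the gap would be to bound the number of such cover relations from below.

\begin{thebibliography}{DDSWY}

\bibitem[Byr]{Byr}
P.~Byrnes.
\newblock \emph{Structural aspects of differential posets}.
\newblock PhD thesis, University of Minnesota, 2012.

\bibitem[DDSWY]{DDSWY}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu, and Y.~Yang.
\newblock An explicit counterexample to Stanley's rankwise lower-bound conjecture for differential posets.
\newblock arXiv:2607.22988, 2026.

\bibitem[Fom]{Fom}
S.~Fomin.
\newblock Duality of graded graphs.
\newblock \emph{J. Algebraic Combin.}, 3:357--404, 1994.

\bibitem[GV]{GV}
C.~Gaetz and P.~Venkataramana.
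\newblock Path counting and rank gaps in differential posets.
\newblock \emph{Order}, 37:279--286, 2020.

\bibitem[HR]{HR}
G.~H. Hardy and S.~Ramanujan.
\newblock Asymptotic formulae for the distribution of integers of various types.
\newblock \emph{Proc. London Math. Soc. (2)}, 16:112--132, 1917.

\bibitem[Mil]{Mil}
A.~R. Miller.
\newblock Differential posets have strict rank growth: a conjecture of Stanley.
\newblock \emph{Order}, 30:657--662, 2013.

\bibitem[RG]{RG}
Rank growth in differential posets.
\newblock Preprint, arXiv:2612.38670, 2026.

\bibitem[Sta]{Sta}
R.~P. Stanley.
\newblock Differential posets.
\newblock \emph{J. Amer. Math. Soc.}, 1:919--961, 1988.

\bibitem[SZ]{SZ}
R.~P. Stanley and F.~Zanello.
\newblock On the rank function of a differential poset.
\newblock \emph{Electron. J. Combin.}, 19(2):Paper 13, 2012.

\end{thebibliography}

\end{document}
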